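\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfDelta}{\mathbf{\Delta}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\vL}{\vec{\Lambda}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pty}{par}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Lim}{Lim}

\title{The Wadge Hierarchy beyond the Borel Sets:\\ Differences of Coanalytic Sets and Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

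\begin{document}
\maketitle

\begin{abstract}
Under the axiom of determinacy we extend Wadge's analysis of the Borel sets to the whole difference hierarchy of coanalytic sets. We construct every Wadge class in this range from lower ones, and we prove that $(\omega\cdot\beta+n)$-$\bfPi^1_1$ has Wadge rank $\varphi_{u_{\beta+1}}(n)$, where $\varphi$ is the Veblen function and the $u_\xi$ are the uniform indiscernibles. In particular, $\omega\cdot n$-$\bfPi^1_1$ has rank $\aleph_{n+1}$ for every $n\geq1$; the case $n=1$ is a theorem of Kechris and Martin. These results come from a theorem about the entire Wadge hierarchy: putting $\omega$ coanalytic mind changes in front of a non-trivial class closed under Borel preimages moves its rank by the ultrapower embedding of the club measure on $\omega_1$.

{\bf Key words}: Wadge hierarchy, difference hierarchy, coanalytic set, determinacy, ultrapower, uniform indiscernibles, quasi-Polish space.
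\end{abstract}

\section{Introduction}\label{in}

For subsets $A,B$ of the Baire space $\calN$, write $A\leq_WB$ if $A$ is a continuous preimage of $B$. Under the axiom of determinacy (AD), the non-self-dual principal ideals of $\leq_W$ form a well-ordered sequence of dual pairs $\bfSig_\rho,\bfPi_\rho$, $\rho<\Theta$. We call them the {\em levels} of the Wadge hierarchy, and we call $\rho$ their {\em rank}.

For the Borel sets, Wadge \cite{wad} answered the two basic questions about this hierarchy. He showed how each level is built from earlier ones by set operations, and he computed the ranks of the classical pointclasses. The Borel sets fill the first $\varphi_{\omega_1}(1)$ levels, where $\varphi$ is the Veblen function. Other descriptions were found by Louveau \cite{lo} and Duparc \cite{du}, and Kihara and Montalb\'an \cite{km} treated Borel functions into a better quasiorder $Q$. Selivanov \cite{sel} presented the Borel levels as an iterated difference hierarchy and transferred them to quasi-Polish spaces. He posed as a major problem the extension of the theory to a natural class beyond the Borel sets and $Q$-partitions.

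Much less is known there. By a theorem of Van Wesep, every level is the result of some Hausdorff operation applied to the open sets, but the theorem does not say which one. Carroy, Medini and M\"uller \cite{cmm}, following Louveau, constructed all levels from those closed under Borel preimages; the latter are taken as given. Fournier \cite{fo} analysed the differences of increasing sequences of coanalytic sets, which end at $\varphi_{\omega_1}(\omega_1)<\omega_2$. Differences of decreasing sequences give the much larger classes $\alpha$-$\bfPi^1_1$, $\alpha<\omega_1$, which are central in the study of determinacy \cite{ma}. Kechris and Martin proved that $\omega$-$\bfPi^1_1$ has rank $\omega_2$ (see \cite{st}), and Kihara \cite{ki} gave a new proof in terms of mind changes. As far as we know, the rank of $\alpha$-$\bfPi^1_1$ has not been determined for any $\alpha>\omega$, and the levels in that range have not been described.

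In this paper we answer both of Wadge's questions for the whole difference hierarchy of coanalytic sets. For the ranks we obtain (Theorem \ref{ranks})
$$\|(\omega\cdot\beta+n)\text{-}\bfPi^1_1\|=\varphi_{u_{\beta+1}}(n)\qquad(\beta<\omega_1,\ n<\omega,\ \omega\cdot\beta+n>0),$$
where $u_1<u_2<\cdots$ are the uniform indiscernibles. Thus the levels of rank $\aleph_{n+1}$, $n\geq1$, are $\omega\cdot n$-$\bfPi^1_1$ and its dual. The classes below $\omega^2$-$\bfPi^1_1$ fill exactly $\aleph_\omega$ levels, and the whole difference hierarchy fills $u_{\omega_1}$ levels.

The reason for this formula is not special to coanalytic differences. Let $\omega+\Gamma$ be the class of sets computed by a sequence of mind changes, each triggered by a coanalytic event, with a set in $\Gamma$ giving the answer if there are infinitely many changes. Let $j$ be the ultrapower embedding of the club measure on $\omega_1$. We prove (Theorem \ref{ult}) that
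$$\|\omega+\Gamma\|=j(\|\Gamma\|)$$
for {\em every} level $\Gamma$ of positive rank which is closed under Borel preimages. A similar formula, with an embedding $j_\alpha$, holds for every countable limit ordinal $\alpha$ in place of $\omega$.

For the construction of levels we introduce two kinds of operations. Theorem \ref{descr} says that they produce, from lower levels, every non-trivial level closed under Borel preimages whose rank is moved by some $j_\alpha$. This includes all such levels below $u_{\omega_1}$, and so completes the construction of \cite{cmm} in that range. We treat only sets, i.e. the case $Q=\bar{2}$ of Selivanov's problem.

Martin's analysis of games by indiscernibles \cite{ma} and Hjorth's bounds on prewellorderings \cite{hj} suggest that uniform indiscernibles should occur here, but our proofs do not use them. The upper bounds follow the plan of Wadge and Louveau, which is to analyse ambiguous classes. We carry it out by a Baire category argument at a single, sufficiently closed, countable stage of the coanalytic approximations. The lower bounds combine Solovay's coding game, generic codes in the style of Kechris and Woodin \cite{kw}, and a form of the recursion theorem.

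Section \ref{prel} contains preliminaries. In Section \ref{oper} we define the operations and analyse their ambiguous classes, and in Section \ref{noncol} we show that they do not collapse. The main theorems, and their form in quasi-Polish spaces, are proved in Section \ref{main}. Section \ref{con} lists some open questions.

\section{Preliminaries}\label{prel}

We work in ZF+DC+AD. Classical facts about Borel and coanalytic sets are used as in \cite{ke}. Sets are identified with their characteristic functions, and $\bar A$ is the complement of $A$. The Veblen functions are defined by $\varphi_0(\eta)=\omega^\eta$, with $\varphi_\xi$ enumerating the common fixed points of the earlier ones for $\xi>0$. Thus $\varphi_\kappa(0)=\kappa$ if $\kappa$ is an uncountable cardinal of $L$, and $\varphi_{\omega_1}(\eta+1)$ has cofinality $\omega_1$. The ordinals $\omega^\eta$ are called {\em indecomposable}. The letter $\lambda$ always denotes a countably infinite indecomposable ordinal.

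\subsection{Wadge hierarchy}\label{wadge}

A {\em pointclass} is a class $\Gamma\subseteq P(\calN)$ closed under continuous preimages, and $\check\Gamma$ is its dual. For a zero-dimensional Polish space $Y$, the class $\Gamma(Y)$ consists of the preimages of $\Gamma$-sets under continuous maps $Y\to\calN$. We index the levels as in \cite{sel}, so $\bfSig_0=\{\emptyset\}$, $\bfSig_1=\bfSig^0_1$ and $\bfSig_{\omega_1}=\bfSig^0_2$. The rank of a level $\Gamma$ is denoted by $\|\Gamma\|$. The rank $\|A\|$ of a set is the least $\rho$ with $A\in\bfSig_\rho\cup\bfPi_\rho$, and we put
$$\bfI_\rho=\{A\subseteq\calN\mid\|A\|<\rho\}.$$

The {\em expansion} $\Gamma^{(\xi)}$, $\xi<\omega_1$, consists of the preimages of $\Gamma$-sets under $\bfSig^0_{1+\xi}$-measurable maps on $\calN$. A {\em $\bfDelta^0_{1+\xi}$-partitioned union} of sets $A_n$ is a set $\bigcup_n(A_n\cap V_n)$, where $\{V_n\}$ is a partition of $\calN$ into $\bfDelta^0_{1+\xi}$-sets. Let $K_\xi$ be the set of $\rho$ such that $\bfSig_\rho$ is closed under these unions. Finally, $A\to B$ is Wadge's sum. Its input is read as an input for $A$ unless a special symbol occurs, in which case the part after that symbol is read as an input for $B$.

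The following facts are known. See \cite{wad,vw,al} for (1)--(4), and \cite{cmm} for (3), (5) and (6).

\begin{Proposition}\label{known}
\begin{enumerate}\itemsep0mm
\item A pointclass not closed under complements is a level. If $\Gamma$ is a pointclass and $\Gamma\cap\check\Gamma\subseteq\bfI_\rho$, then $\Gamma\subseteq\bfSig_\rho$ or $\Gamma\subseteq\bfPi_\rho$.
\item If $\cf\rho>\omega$ then $\bfSig_\rho\cap\bfPi_\rho=\bfI_\rho$. For every other $\rho>0$ there is a self-dual set of rank $\rho$.
\item If $A\in\bfSig_\rho(Y)\cap\bfPi_\rho(Y)$, then every point of $Y$ has a clopen neighbourhood $V$ with $A\cap V\in\bfSig_\eta(V)\cup\bfPi_\eta(V)$ for some $\eta<\rho$.
\item If $A$ is non-self-dual and $B$ is self-dual, then $\|A\to B\|=\|B\|+\|A\|$.
\item Every level $\Gamma$ is obtained by applying a Hausdorff operation to the open sets. Hence $\Gamma$ has a universal set, and for zero-dimensional Polish spaces $Y\subseteq X$ the sets in $\Gamma(Y)$ are the traces of the sets in $\Gamma(X)$.
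\item The same operation applied to $\bfSig^0_{1+\xi}$ gives $\Gamma^{(\xi)}$, which is again a level. The ranks of the levels $\Gamma^{(\xi)}$ are exactly the elements of $K_\xi$, and $K_\eta=\bigcap_{\xi<\eta}K_\xi$ for countable limit $\eta$.
\end{enumerate}
\end{Proposition}

We call an ordinal $0<\rho<\Theta$ {\em stable} if $\bfSig_\rho$ is closed under Borel preimages. The next lemma is essentially Wadge's computation of the ranks of expansions. We include a proof because we need it for non-Borel levels.

\begin{Lemma}\label{veblen}
An ordinal $\rho<\Theta$ is stable iff $\cf\rho>\omega$ and $\rho=\varphi_{\omega_1}(\eta)$ for some $\eta\geq1$.
\end{Lemma}

{\em Proof.} We first show that $K_1\setminus\{0\}$ consists of the indecomposable ordinals of uncountable cofinality. Let $0<\rho\in K_1$ and let $A$ be $\bfSig_\rho$-complete. For every self-dual $B$ of rank $\leq\rho$ we have $(A\to B)\in\bfSig_\rho$, so $\|B\|+\rho=\rho$. By Proposition \ref{known}(2), $\rho$ is indecomposable and $\cf\rho>\omega$.

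Conversely, let $\rho$ have these two properties. We claim that $\bfI_\rho$ is closed under $\bfDelta^0_2$-partitioned unions. Let $C$ be such a union of sets in $\bfI_\rho$; they all lie below one non-self-dual $A\in\bfI_\rho$. Let $U$ be the union of the basic clopen sets $V$ with $C\cap V\in\bfI_\rho$, and let $B\in\bfI_\rho$ be a self-dual set above all these $C\cap V$. If $U\neq\calN$, Baire's theorem gives a basic clopen $V\not\subseteq U$ such that $V\setminus U$ lies in one piece of the partition. Then $C\cap V\leq_W(A\to B)\in\bfI_\rho$, a contradiction. So $U=\calN$ and $C\leq_WB$, which proves the claim.

Now let $\Gamma^{(1)}$ be an expansion of least rank $\geq\rho$. If this rank exceeds $\rho$, then a $\bfSig_\rho$-complete set $C$ lies in $\Gamma^{(1)}\cap\check\Gamma^{(1)}$. By Kuratowski's theorem, $C$ is in $\Gamma\cap\check\Gamma$ for a finer zero-dimensional Polish topology consisting of $\bfSig^0_2$-sets. By Proposition \ref{known}(3), $C$ is a $\bfDelta^0_2$-partitioned union of sets from lower expansions. Hence $C\in\bfI_\rho$, a contradiction. Thus $\rho\in K_1$.

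The function $e_\xi(\|\Gamma\|)=\|\Gamma^{(\xi)}\|$ is the increasing enumeration of $K_\xi$. Every sequence of $\bfSig^0_{1+\xi+\eta}$-sets is the preimage of a sequence of $\bfSig^0_{1+\eta}$-sets under one $\bfSig^0_{1+\xi}$-measurable map, so $e_{\xi+\eta}=e_\xi\circ e_\eta$. Therefore $K_{\xi\cdot\omega}$ is the intersection of the ranges of the iterates of $e_\xi$, which is the set of fixed points of $e_\xi$. By induction on $1\leq\alpha<\omega_1$ we obtain
$$K_{\omega^\alpha}\setminus\{0\}=\{\rho\mid\omega_1<\rho<\Theta,\ \cf\rho>\omega,\ \rho\in\mathrm{ran}\,\varphi_\alpha\}.$$
Indeed, for $\alpha\geq0$ a positive element $\rho=\varphi_\alpha(\zeta)$ of $K_{\omega^\alpha}$ is a fixed point of $e_{\omega^\alpha}$ iff $K_{\omega^\alpha}\cap\rho$ has order type $\rho$. This requires $\zeta=\rho>\omega_1$, and in that case the ordinals $\varphi_\alpha(\omega_1\cdot(\eta+2))$, $\eta<\rho$, witness it. Limit steps are intersections. Finally, $\rho>0$ is stable iff it is fixed by all $e_\xi$.
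\qed

\subsection{Ultrapowers and uniform indiscernibles}\label{ultra}

The facts recalled here may be found in \cite{ke78,ka,ja}. The club filter on $\omega_1$ is a normal ultrafilter, and ``almost all $\gamma$'' refers to it. For an ordinal-valued function $f$ on $\omega_1$, let $[f]$ be the ordinal which $f$ represents in the ultrapower, and let $j$ be the ultrapower embedding. For each real $z$, \L o\'s's theorem holds for $L[z]$, so $j$ extends to an elementary embedding of $L[z]$ into itself. We have $j(\omega_n)=\omega_{n+1}$ for $1\leq n<\omega$, and $\omega_2$ is regular. The map $j$ is continuous at limit ordinals of cofinality other than $\omega_1$, and
$$\cf\rho>\omega\quad\text{implies}\quad\cf j(\rho)>\omega_1.$$

Let $u_\xi$, $\xi\geq1$, enumerate the closed class of ordinals which are Silver indiscernibles for every $L[z]$. Then $u_n=\omega_n$ for $1\leq n<\omega$, and $u_{\xi+1}=\sup_z(u_\xi^+)^{L[z]}$. Every ordinal below $u_{\omega_1}$ has the form $t^{L[z]}(u_{\xi_1},\ldots,u_{\xi_m})$ for a Skolem term $t$, a real $z$ and countable $\xi_1,\ldots,\xi_m$.

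\begin{Definition}\label{jalpha}
We define maps $j_\alpha$ on the ordinals, for countable limit $\alpha$, by induction. Let $i_\lambda$ be the increasing enumeration of the ordinals fixed by $j_\alpha$ for all limit $\alpha<\lambda$, and let $j_\lambda=i_\lambda\circ j$. If $\alpha=\lambda_1+\cdots+\lambda_m$ in Cantor normal form, let $j_\alpha=j_{\lambda_1}\circ\cdots\circ j_{\lambda_m}$.
\end{Definition}

Thus $i_\omega$ is the identity and $j_{\omega\cdot n}=j^n$. By induction, all these maps are increasing and continuous at cofinality $\omega$, so countably many of them have a proper class of common fixed points. Also by induction, they extend to elementary embeddings of $L$ into itself. Indeed, the Skolem hull in $L$ of the common fixed points contains no further ordinals, and $i_\lambda$ inverts its collapse. In particular, each of these maps $e$ satisfies
\begin{equation}\label{phi}
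e(\varphi_\xi(\eta))=\varphi_{e(\xi)}(e(\eta)).
\end{equation}

\begin{Lemma}\label{indisc}
\begin{enumerate}\itemsep0mm
\item $j_{\omega\cdot\beta}(\omega_1)=u_{\beta+1}$ for $1\leq\beta<\omega_1$.
\item If $\lambda>\omega$ and $\zeta<\omega_2$, then $\cf i_\lambda(\zeta)\leq\omega$.
\end{enumerate}
\end{Lemma}

{\em Proof.} Put $\kappa_\xi=u_{1+\xi}$. For $\beta<\omega_1$ consider the usual shift map on $u_{\omega_1}$,
$$s_\beta(t^{L[z]}(\kappa_{\xi_1},\ldots,\kappa_{\xi_m}))=t^{L[z]}(\kappa_{\beta+\xi_1},\ldots,\kappa_{\beta+\xi_m}).$$
By indiscernibility, $s_\beta$ is well defined, fixes the countable ordinals, and preserves the truth in each $L[z]$ of formulas with ordinal parameters. Also, $s_\beta\circ s_{\beta'}=s_{\beta+\beta'}$.

Since $s_\xi$ maps $\omega_2=\sup_z(\kappa_0^+)^{L[z]}$ cofinally into $\kappa_{\xi+1}$, we have $\cf\kappa_{\xi+1}=\omega_2$. So $j$ is continuous at $\kappa_\xi$ for $0<\xi<\omega_1$. Hence $j$ fixes $\kappa_\omega$. If it fixes $\kappa_\xi$, then it fixes all $(\kappa_\xi^+)^{L[z]}$ and so also $\kappa_{\xi+1}$. Thus $j(\kappa_\xi)=\kappa_{1+\xi}$ for all countable $\xi$, and by elementarity $j=s_1$ on $u_{\omega_1}$.

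Let $\beta^*=\beta$ for finite $\beta$ and $\beta^*=\beta+1$ for infinite $\beta$. We show by induction that $j_{\omega\cdot\beta}=s_{\beta^*}$ on $u_{\omega_1}$. Since $(\beta+\beta')^*=\beta^*+\beta'^*$, it suffices to treat infinite indecomposable $\beta$, and to prove for such $\beta$ that $i_{\omega\cdot\beta}=s_\beta$ on $u_{\omega_1}$.

Every value of $s_\beta$ is fixed by all $s_{\beta'}$ with $\beta'<\beta$. Conversely, let $\sigma<u_{\omega_1}$ be fixed by $s_{\beta'}$ for cofinally many $\beta'<\beta$. Write $\sigma=t^{L[z]}(\vec a,s_\beta(\vec b))$, where $\vec a,\vec b$ are tuples of uniform indiscernibles and $\vec a$ lies below $\kappa_\beta$. For a suitable $\beta'$, the tuple $s_{\beta'}(\vec a)$ lies entirely above $\vec a$ and gives the same value of $t$. By indiscernibility, a tuple $\vec c$ of countable indiscernibles of $L[z]$ also gives this value. Hence $\sigma=s_\beta(t^{L[z]}(\vec c,\vec b))$, as required.

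Now (1) holds because $s_{\beta^*}(\omega_1)=u_{1+\beta^*}=u_{\beta+1}$. For (2), let $\lambda=\omega\cdot\beta$. In some $L[z]$ the cofinality of $\zeta$ is at most $\kappa_0$. In that model the cofinality of $s_\beta(\zeta)$ is either below $\kappa_0$ or equal to $\kappa_\beta$, and $\cf\kappa_\beta=\omega$.
\qed

\section{Operations over the coanalytic sets}\label{oper}

In this section we define our operations and show that, under suitable hypotheses, their ambiguous classes contain nothing new.

\subsection{Counters}\label{count}

Let $\pty\xi\in\{0,1\}$ be the parity of $\xi$, limit ordinals being even.

\begin{Definition}\label{counter}
A {\em counter of length} $\alpha<\omega_1$ is a function $\ell:\calN\to\alpha+1$ such that all the sets $\{\ell>\xi\}$ are coanalytic. The class $\bfD_\alpha=\alpha$-$\bfPi^1_1$ consists of the sets $\pty\ell$, where $\ell$ is a counter of length $\alpha$.

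For limit $\alpha$ and a pointclass $\Gamma$, a set $A$ is in $\alpha+\Gamma$ if there are a counter $\ell$ of length $\alpha$ and $B\in\Gamma$ such that $A=\pty\ell$ on $\{\ell<\alpha\}$ and $A=B$ on $\{\ell=\alpha\}$.
\end{Definition}

Thus $\bfD_\alpha$ is the usual class of differences of decreasing $\alpha$-sequences of coanalytic sets. As in \cite{ki}, one may think of $\ell(x)$ as the number of mind changes made on input $x$. The sets $\{\ell\geq\xi\}$ are also coanalytic.

\begin{Lemma}\label{assoc}
Let $\alpha,\alpha'$ be countable limit ordinals, $1\leq\beta<\omega_1$, and let $\Gamma$ be a level of stable rank. Then $\bfD_\beta$ and $\alpha+\Gamma$ are levels of stable rank, and
$$\Gamma\subseteq\alpha+\Gamma,\qquad\alpha+\bfD_\beta=\bfD_{\alpha+\beta},\qquad\alpha+(\alpha'+\Gamma)=(\alpha+\alpha')+\Gamma.$$
\end{Lemma}

{\em Proof.} Universal sets for $\bfPi^1_1$ and $\Gamma$ give universal sets for $\bfD_\beta$ and $\alpha+\Gamma$, so these classes are levels. They contain $\bfPi^1_1$ and are closed under Borel preimages. The inclusion is witnessed by the constant counter $\alpha$. For counters $\ell,\ell'$ of lengths $\alpha,\beta$, let $\ell*\ell'$ equal $\ell$ on $\{\ell<\alpha\}$ and $\alpha+\ell'$ on $\{\ell=\alpha\}$. The functions $\ell*\ell'$ are exactly the counters of length $\alpha+\beta$, and the two equalities follow.
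\qed

\subsection{Stage topologies}\label{stage}

Here we make precise which information about a point is available before a countable stage $\gamma$. Consider infinitary formulas built from the atoms ``$x(n)=m$'' by negations and disjunctions. For a real $z$ and a countable limit ordinal $\gamma$, let $\calB^z_\gamma$ be the countable algebra of subsets of $\calN$ defined by formulas in $L_\gamma[z]$. Let $\tau^z_\gamma$ be the topology with base $\calB^z_\gamma$, and let $\Int^z_\gamma$ be its interior operator. Members of $\bigcup_\gamma\calB^z_\gamma$ are called {\em $z$-basic}. They are canonically well-ordered, so we may choose among them freely.

A real $z$ {\em captures} a set $P$ if every analytic subset of $P$ is contained in a $z$-basic subset of $P$. If $P$ is $\Pi^1_1(z)$ then $z$ captures $P$, by the boundedness theorem, because the usual Borel approximations to $P$ are $z$-basic. We say that $z$ captures a counter $\ell$ if it captures all the sets $\{\ell>\xi\}$. This holds for all $z$ of sufficiently high Turing degree.

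\begin{Lemma}\label{top}
\begin{enumerate}\itemsep0mm
\item $\tau^z_\gamma$ is a zero-dimensional Polish topology consisting of $\bfSig^0_\gamma$-sets.
\item Let $z$ capture $P$, let $h:\calN\to\calN$ be Borel, and let $z'$ compute $z$ and a Borel code for $h$. Then, for almost all $\gamma$, the map $h$ is continuous from $\tau^{z'}_\gamma$ to $\tau^z_\gamma$ and sends $\Int^{z'}_\gamma h^{-1}(P)$ into $\Int^z_\gamma P$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Send $x$ to the truth assignment which it induces on the formulas in $L_\gamma[z]$. This is a homeomorphism onto the set of assignments which respect the connectives and give each coordinate exactly one value. That set is $\bfPi^0_2$ in a Cantor space. Each formula has depth less than $\gamma$, which gives the bound on complexity.

(2) The preimage of a $z$-basic set is $z'$-basic. The image of a $z'$-basic subset of $h^{-1}(P)$ is contained in a $z$-basic subset of $P$. Almost all $\gamma$ are closure points of these two assignments.
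\qed

For a counter $\ell$ of length $\lambda$ we put
$$Y^z_\gamma(\ell)=\bigcap_{\xi<\lambda}\Int^z_\gamma\{\ell>\xi\}.$$
Informally, these are the points all of whose $\lambda$ mind changes occur before stage $\gamma$. We always give $Y^z_\gamma(\ell)$ the topology induced by $\tau^z_\gamma$, in which it is zero-dimensional and Polish.

\subsection{Exits and limits}\label{exits}

Let $\rho$ be stable. Then $\bfI_\rho=\bfSig_\rho\cap\bfPi_\rho$ is closed under complements, Borel preimages and countable Borel-partitioned unions. A Borel set $C$ is {\em $\rho$-small for $A$} if $A\cap C\in\bfI_\rho$. These sets form a $\sigma$-ideal of Borel sets, which is the same for $A$ and $\bar A$. A coanalytic set is {\em $\rho$-small for $A$} if all its Borel subsets are. By the $\sigma$-reduction property of $\bfPi^1_1$, a countable union of $\rho$-small coanalytic sets is $\rho$-small.

\begin{Definition}\label{ops}
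Let $\rho$ be stable and let $\vL=\{\Lambda_\gamma\}_{\gamma<\omega_1}$ be a sequence of levels. The {\em type} of $\vL$ is the ordinal $[\gamma\mapsto\|\Lambda_\gamma\|]$.
\begin{enumerate}\itemsep0mm
\item For $\alpha<\omega_1$, a set $A$ is in $\Ex_\alpha(\rho)$ if there are a counter $\ell$ of length $\alpha$ and a coanalytic set $E$, $\rho$-small for $A$, such that $A=\pty\ell$ outside $E$.
\item A set $A$ is in $\Lim_\lambda(\vL,\rho)$ if there are a counter $\ell$ of length $\lambda$, a real $z$ capturing $\ell$, and a coanalytic set $E$, $\rho$-small for $A$, such that
\begin{enumerate}\itemsep0mm
\item $A=\pty\ell$ on $\{\ell<\lambda\}\setminus E$;
\item $A\cap Y^z_\gamma(\ell)\in\Lambda_\gamma(Y^z_\gamma(\ell))$ for almost all $\gamma$.
\end{enumerate}
\item The class $\Lim_\lambda(\vL)$ is defined in the same way with $E=\emptyset$.
\end{enumerate}
\end{Definition}

We call $E$ the {\em exit set}: on entering $E$, the mind change procedure is abandoned in favour of a set of lower rank. In particular, $\Ex_0(\rho)$ consists of the sets $A$ contained in a coanalytic set which is $\rho$-small for $A$. By Lemma \ref{top}(2) applied to the identity, condition (b) remains true if $z$ is replaced by a real computing $z$.

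\begin{Lemma}\label{basic}
\begin{enumerate}\itemsep0mm
\item The classes in Definition \ref{ops} are closed under Borel preimages.
\item The dual of $\Lim_\lambda(\{\Lambda_\gamma\})$ is $\Lim_\lambda(\{\check\Lambda_\gamma\})$.
\item $\alpha+\Lim_\lambda(\vL)=\Lim_\lambda(\vL)$ for every limit $\alpha<\lambda$.
\item If {\rm(b)} holds and $\|\Lambda_\gamma\|<\rho$ for almost all $\gamma$, then $\{\ell=\lambda\}$ is $\rho$-small for $A$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) For $h^{-1}(A)$ use $\ell\circ h$ and $h^{-1}(E)$. The latter set is small, because the image of any of its Borel subsets lies in a Borel subset of $E$. Condition (b) is preserved by Lemma \ref{top}(2).

(2) Use the counter $\min(\ell+1,\lambda)$, which has the same sets $Y^z_\gamma$ as $\ell$.

(3) If $\ell,\ell'$ have lengths $\alpha,\lambda$, then $\ell*\ell'$ has length $\lambda$ and $Y^z_\gamma(\ell*\ell')\subseteq Y^z_\gamma(\ell')\cap\{\ell=\alpha\}$. This gives the non-trivial inclusion.

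(4) A Borel set $C\subseteq\{\ell=\lambda\}$ is contained in $Y^z_\gamma(\ell)$ for all large $\gamma$, since $z$ captures $\ell$. So $A$ agrees on $C$ with a Borel preimage of a set in $\bfI_\rho$.
\qed

We say that $\rho$ is {\em $\alpha$-closed} if it is stable and $\Ex_\alpha(\rho)\subseteq\bfI_\rho$.

\begin{Lemma}\label{least}
Let $\rho$ be stable. The least $\alpha$ for which $\rho$ is not $\alpha$-closed, if it exists, is $0$ or an infinite indecomposable ordinal.
\end{Lemma}

{\em Proof.} Let $\rho$ be $n$-closed, $n<\omega$, and let $\ell,E$ witness $A\in\Ex_{n+1}(\rho)$. Put $P=\{\ell>0\}$. Then $\bar A\cap P\in\Ex_n(\rho)$, with exit set $E\cap P$ and with the counter equal to $\ell-1$ on $P$ and to $0$ elsewhere. Hence $P$ is $\rho$-small for $A$. Since $A\subseteq E\cup P$, we get $A\in\Ex_0(\rho)\subseteq\bfI_\rho$.

Now let $\rho$ be $\alpha$-closed and $\beta$-closed, where $\alpha$ is limit, and let $\ell,E$ witness $A\in\Ex_{\alpha+\beta}(\rho)$. Put $P=\{\ell\geq\alpha\}$. In the same way $A\cap P\in\Ex_\beta(\rho)$, so $P$ is $\rho$-small for $A$. Then $\min(\ell,\alpha)$ and $E\cup P$ witness $A\in\Ex_\alpha(\rho)\subseteq\bfI_\rho$.
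\qed

\subsection{Ambiguous classes}\label{ambig}

Here we prove the facts on which all our upper bounds rest.

\begin{Lemma}\label{zero}
If $\rho$ is stable then $\Ex_0(\rho)$ is contained in $\bfSig_\rho$ or in $\bfPi_\rho$.
\end{Lemma}

{\em Proof.} If $A,\bar A\in\Ex_0(\rho)$ then their exit sets cover $\calN$. So $\calN$ is $\rho$-small for $A$, i.e. $A\in\bfI_\rho$. Apply Proposition \ref{known}(1).
\qed

\begin{Definition}\label{height}
An ordinal $\rho$ is {\em $(\lambda,\eta)$-closed} if it is $\alpha$-closed for all $\alpha<\lambda$, and $\Lim_\lambda(\vL,\rho)\subseteq\bfI_\rho$ for every $\vL$ of type less than $\eta$.
\end{Definition}

\begin{Proposition}\label{key}
If $\rho$ is $(\lambda,\eta)$-closed and $\vL$ has type $\eta$, then $\Lim_\lambda(\vL,\rho)$ is contained in $\bfSig_\rho$ or in $\bfPi_\rho$.
\end{Proposition}

{\em Proof.} Let $A$ and $\bar A$ belong to $\Lim_\lambda(\vL,\rho)$, with witnesses $\ell_0,E_0$ and $\ell_1,E_1$. By Proposition \ref{known}(1), it suffices to show that $A\in\bfI_\rho$. Below, ``small'' means ``$\rho$-small for $A$''.

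Put $\ell=\min(\ell_0,\ell_1+1)$ and $E=E_0\cup E_1$. Then $\ell$ is a counter of length $\lambda$, $E$ is small, and $A=\pty\ell$ on $\{\ell<\lambda\}\setminus E$. Fix a real $z$ which captures $\ell$ and serves in (b) for both $A$ and $\bar A$. We omit $z$ from the notation. The space $Y_\gamma=Y_\gamma(\ell)$ is contained in $Y_\gamma(\ell_0)\cap Y_\gamma(\ell_1)$, so for almost all $\gamma$
\begin{equation}\label{both}
A\cap Y_\gamma\in\Lambda_\gamma(Y_\gamma)\cap\check\Lambda_\gamma(Y_\gamma).
\end{equation}

For a basic set $C$, let $\ell_C$ be the counter equal to $\ell$ on $C$ and to $0$ elsewhere. Then $Y_\gamma(\ell_C)=C\cap Y_\gamma$ whenever $C\in\calB_\gamma$. Say that $C$ {\em drops at $\gamma$} if $A\cap C\cap Y_\gamma\in\Lambda(C\cap Y_\gamma)$ for some level $\Lambda$ with $\|\Lambda\|<\|\Lambda_\gamma\|$. A basic set $C$ which is not small has the following two properties.

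(i) {\em For almost all $\gamma$, $C$ does not drop at $\gamma$.} Otherwise $C$ drops at almost all $\gamma$. For each such $\gamma$ take the first suitable level $\Lambda'_\gamma$ in the list $\bfSig_0,\bfPi_0,\bfSig_1,\ldots$. The resulting sequence has type less than $\eta$, and $\ell_C,E$ witness $A\cap C\in\Lim_\lambda(\{\Lambda'_\gamma\},\rho)\subseteq\bfI_\rho$. So $C$ is small, a contradiction.

(ii) {\em For each $\xi<\lambda$, the set $C\cap\{\ell>\xi\}$ has a basic subset which is not small.} Otherwise $C\cap\{\ell>\xi\}$ is small, because $z$ captures $\ell$. Then the counter $\min(\ell_C,\xi)$ and the exit set $E\cup(C\cap\{\ell>\xi\})$ witness $A\cap C\in\Ex_\xi(\rho)\subseteq\bfI_\rho$, again a contradiction.

By normality of the club filter, we can fix $\gamma$ satisfying (\ref{both}) such that every non-small $C\in\calB_\gamma$ does not drop at $\gamma$ and has subsets as in (ii) which belong to $\calB_\gamma$. Let $F$ be the complement of the union of the small sets in $\calB_\gamma$. This union is countable, hence small. So a set in $\calB_\gamma$ meets $F$ iff it is not small.

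Suppose that $\calN$ is not small. Then $F$ is a non-empty $\tau_\gamma$-closed set, and each $F\cap\Int_\gamma\{\ell>\xi\}$ is dense in $F$. By Baire's theorem there is $x\in F\cap Y_\gamma$. By (\ref{both}) and Proposition \ref{known}(3), some $C\in\calB_\gamma$ containing $x$ drops at $\gamma$. But $C$ meets $F$, so it is not small, contrary to the choice of $\gamma$. Hence $\calN$ is small, i.e. $A\in\bfI_\rho$.
\qed

\section{Non-collapse of the limit operation}\label{noncol}

In this section we show that many classes $\Lim_\lambda(\vL)$ are levels. We fix a stable ordinal $\rho$ and a function $f:\omega_1\to\rho$, and put $\Lambda_\gamma=\bfSig_{f(\gamma)}^{(3)}$. These levels are contained in $\bfI_\rho$, contain $\emptyset$, and are closed under $\bfDelta^0_4$-partitioned unions. A countable ordinal $\gamma$ carries the discrete topology, and $\gamma^\omega,2^\gamma$ carry the product topology.

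\subsection{Coherent complete sets}\label{coher}

Under AD we cannot in general choose a complete subset of $\calN$ in each $\Lambda_\gamma$. We show that such a choice becomes possible if $\calN$ is replaced by $\gamma^\omega$. The first lemma is a standard combination of Solovay's game with generic codes, cf. \cite{kw}.

\begin{Lemma}\label{choice}
Let $R_\gamma\subseteq2^\gamma$ be non-empty for $\omega\leq\gamma<\omega_1$. There is a sequence of pairs $(H_\gamma,c_\gamma)$ such that $H_\gamma$ is a dense $\bfPi^0_2$-subset of $\gamma^\omega$ consisting of surjections onto $\gamma$, and $c_\gamma:H_\gamma\to R_\gamma$ is continuous.
\end{Lemma}

{\em Proof.} Consider the following game. Player I plays a relation $w$ on $\omega$, and loses unless $w$ is a well-order. If it is, player II wins iff she plays a longer well-order $v$ together with, for each element of infinite $v$-rank $\gamma$, a set of its predecessors which codes a member of $R_\gamma$.

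The plays of a winning strategy for I would form an analytic set of well-orders. Their lengths would be bounded, and II could defeat the strategy by countable choice. So II has a winning strategy $z$.

Let $H_\gamma$ be the set of $g\in\gamma^\omega$ which are generic over $L[z]$ for the forcing $\gamma^{<\omega}$. It is a dense $\bfPi^0_2$-set, since $P(\gamma)\cap L[z]$ is countable. Each $g\in H_\gamma$ canonically gives a well-order of $\omega$ of type $\gamma$, and the answer of $z$ to it gives $c_\gamma(g)\in R_\gamma$. This set is the value at $g$ of a forcing name in $L[z]$ which does not depend on $g$. So each bit of $c_\gamma(g)$ is decided by an initial segment of $g$.
\qed

\begin{Lemma}\label{complete}
There is $B\subseteq\omega_1^\omega$ such that $B\cap\gamma^\omega$ is Wadge complete in $\Lambda_\gamma(\gamma^\omega)$ for almost all $\gamma$.
\end{Lemma}

{\em Proof.} A $\Lambda_\gamma$-complete set is coded by a subset of $\omega$ which describes a continuous reduction of it to a fixed $\bfSig_\rho$-complete set. So Lemma \ref{choice} gives sets $H_\gamma$ and a $\Lambda_\gamma$-complete set $A_g\subseteq\calN$ for each $g\in H_\gamma$.

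Call $(g_0,D,r)$ a {\em $\gamma$-triple} if $g_0\in H_\gamma$, $D\subseteq H_\gamma$ is a dense $\bfPi^0_2$-subset of $\gamma^\omega$, and $r:D\times\calN\to\calN$ is a continuous map such that $r(g,\cdot)$ reduces $A_{g_0}$ to $A_g$ for all $g\in D$. Under AD, every relation between Polish spaces with non-empty sections has a continuous uniformization on a dense $\bfPi^0_2$-set. Applying this to codes of reductions, we see that $\gamma$-triples exist.

We code $g_0$ by its graph and $D$ by a sequence of dense subsets of $\gamma^{<\omega}$. We code $r$ by the set of triples $(p,s,t)$ of finite sequences such that $r(g,y)$ extends $t$ whenever $g\in D$ extends $p$ and $y$ extends $s$. With canonical pairing functions, this codes a $\gamma$-triple by an element of $2^\gamma$. A second application of Lemma \ref{choice} gives sets $H'_\gamma$ and $\gamma$-triples $(g_0(h),D(h),r_h)$ whose codes depend continuously on $h\in H'_\gamma$. Put
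$$Z_\gamma=H'_\gamma\times\calN,\qquad B_\gamma=\{(h,y)\in Z_\gamma\mid y\in A_{g_0(h)}\}.$$

The sections of $B_\gamma$ are $\Lambda_\gamma$-complete. We check that $B_\gamma\in\Lambda_\gamma(Z_\gamma)$ for each fixed $\gamma$. By uniformization again, there are $A^*\in\Lambda_\gamma$, a dense $\bfPi^0_2$-set $D^*\subseteq H_\gamma$ and a continuous map $r^*$ on $D^*\times\calN$ such that $r^*(g,\cdot)$ reduces $A_g$ to $A^*$. Meeting the dense sets one at a time, we find $g(h)\in D(h)\cap D^*$ depending continuously on $h$. Then
$$(h,y)\mapsto r^*\bigl(g(h),r_h(g(h),y)\bigr)$$
is a continuous reduction of $B_\gamma$ to $A^*$.

By the partition property of a normal measure, $f$ is non-decreasing on a club $S$ of infinite ordinals. Regard $Z_\delta$ as a subset of $\delta^\omega$ by interleaving the two coordinates, and let $B=\bigcup_{\delta\in S}B_\delta$. Let $\gamma\in S$. Since the members of $H'_\delta$ are surjections onto $\delta$, the sets $Z_\delta$ are pairwise disjoint, and only those with $\delta\leq\gamma$ meet $\gamma^\omega$. These are $\bfPi^0_2$-subsets of $\gamma^\omega$, and $\Lambda_\delta\subseteq\Lambda_\gamma$ for $\delta\leq\gamma$ in $S$. By Proposition \ref{known}(5), $B\cap\gamma^\omega$ is a $\bfDelta^0_4$-partitioned union of sets in $\Lambda_\gamma(\gamma^\omega)$, so it belongs to this class. It is complete because $B_\gamma$ reduces to it.
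\qed

\subsection{Diagonalization}\label{diag}

We need two coding devices. The first one allows a point to name a countable ordinal before a given stage. Let WO be the set of codes of well-orders on subsets of $\omega$.

\begin{Lemma}\label{moves}
There are a $\Pi^1_1$-set $P$, an increasing sequence $\{P_\zeta\}_{\zeta<\omega_1}$ of Borel sets with union $P$, and a function $\nu:P\to\omega_1$ such that for almost all $\gamma$:
\begin{enumerate}\itemsep0mm
\item $\nu$ is a $\tau^0_\gamma$-continuous map from $\Int^0_\gamma P$ to $\gamma$;
\item every $h:\calN\to\gamma$ with $\bfSig^0_\gamma$ fibres equals $\nu\circ k$ for a continuous map $k:\calN\to\bigcup_{\zeta<\gamma}P_\zeta$.
\end{enumerate}
\end{Lemma}

{\em Proof.} Define the value of a well-founded tree on $\omega$ to be $1$ if some immediate subtree has value $0$, and $0$ otherwise. Read a real $b$ as a sequence $(w_i,T_i)_{i<\omega}$ of relations and trees on $\omega$. Let $b\in P$ if, for some $i$, the trees $T_0,\ldots,T_i$ are well founded, $T_i$ is the first of them with value $1$, and $w_i\in\mathrm{WO}$. Then $\nu(b)$ is the order type of $w_i$. Let $b\in P_\zeta$ if moreover $\nu(b)$ and the ranks of $T_0,\ldots,T_i$ are less than $\zeta$.

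The sets $P_\zeta\cap\{\nu=\eta\}$ are $0$-basic, and by boundedness every Borel subset of $P$ lies in some $P_\zeta$. This gives (1) at closure points.

For every Borel set $C$ there is a continuous assignment of well-founded trees $T(x)$ with value $C(x)$, whose ranks are bounded by a countable ordinal depending only on the Borel rank of $C$. Let $\gamma$ be a limit ordinal closed under this bound, and let $h$ be as in (2). Cover $\calN$ by sets $C_i$ of Borel rank less than $\gamma$ on which $h$ is constant. Let $w_i$ code this constant, let $T_i(x)$ be the trees for $C_i$, and put $k(x)=(w_i,T_i(x))_{i<\omega}$.
\qed

The second device is a topological form of Kleene's recursion theorem. For $x\in\calN$, let $x^*$ be obtained by deleting the zeros of $x$, subtracting $1$ from the other entries, and appending zeros if the result is finite.

\begin{Lemma}\label{fix}
For every continuous $k:\calN^2\to\calN$ there is a continuous map $p\mapsto x(p)$ with $x(p)^*=k(x(p),p)$.
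\end{Lemma}

{\em Proof.} Suppose that the first $t$ entries of $x(p)$ are defined and $m$ of them are non-zero. If these entries and $p\upharpoonright t$ determine the digit $k(\cdot,\cdot)(m)$, let the next entry be this digit plus $1$. Otherwise let it be $0$. By continuity of $k$, every digit is eventually determined.
\qed

\begin{Proposition}\label{nsd}
$\Lim_\lambda(\vL)$ is a level of stable rank.
\end{Proposition}

{\em Proof.} The class contains $\bfPi^1_1$ and is closed under Borel preimages. So it suffices to find a member $\Omega$ whose complement is not a member. We work in $\calN^2$, identified with $\calN$. Take $B$ from Lemma \ref{complete} and an increasing sequence $\{\alpha_n\}$ cofinal in $\lambda$.

For $x=(a,b)$, read $a^*$ as a sequence of reals $(a_\xi)_{\xi<\lambda}$ and $b^*$ as a sequence of reals $(b_n)_{n<\omega}$. Let $\ell(x)$ be the least $\xi$ such that either $a_\xi\notin\mathrm{WO}$, or $\xi=\alpha_n$ and $b_n\notin P$ for some $n$. If there is no such $\xi$, let $\ell(x)=\lambda$. This is a counter. Put
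$$\Omega(x)=\begin{cases}\pty\ell(x)&\text{if }\ell(x)<\lambda,\\ B(\nu(b_0),\nu(b_1),\ldots)&\text{if }\ell(x)=\lambda.\end{cases}$$
The Borel map $x\mapsto b_n$ sends $\{\ell>\alpha_n\}$ into $P$. By Lemmas \ref{top}(2) and \ref{moves}(1), for a suitable $z$ and almost all $\gamma$ the map $x\mapsto(\nu(b_n))_n$ is continuous from $Y^z_\gamma(\ell)$ to $\gamma^\omega$. Hence $\Omega\in\Lim_\lambda(\vL)$.

Suppose that $\ell'$ and $z'$ witness $\bar\Omega\in\Lim_\lambda(\vL)$. We first make $a$ copy the counter $\ell'$. Each set $\{\ell'>\xi\}$ reduces continuously to WO. So Lemma \ref{fix} gives a continuous map $b\mapsto x(b)=(a(b),b)$ such that
$$a(b)_\xi\in\mathrm{WO}\iff\ell'(x(b))>\xi\qquad(\xi<\lambda).$$
We claim that
\begin{equation}\label{forced}
b_0,\ldots,b_n\in P\quad\text{implies}\quad\ell'(x(b))>\alpha_n.
\end{equation}
Otherwise $\ell(x(b))=\ell'(x(b))<\lambda$, and then $\Omega$ and $\bar\Omega$ take the same value at $x(b)$.

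By (\ref{forced}), each analytic set $\{x(b)\mid b_0,\ldots,b_n\in P_\zeta\}$ lies in a $z'$-basic subset of $\{\ell'>\alpha_n\}$. Therefore, for almost all $\gamma$,
\begin{equation}\label{intime}
\text{if all }b_n\text{ are in }\bigcup_{\zeta<\gamma}P_\zeta,\text{ then }x(b)\in Y^{z'}_\gamma(\ell')\text{ and }\ell(x(b))=\lambda.
\end{equation}
Fix $\gamma$ which satisfies (\ref{intime}), the conclusions of Lemmas \ref{complete} and \ref{moves}, and condition (b) for $\bar\Omega$. By Proposition \ref{known}(5) and the completeness of $B\cap\gamma^\omega$, there is a total $\tau^{z'}_\gamma$-continuous map $g:\calN^2\to\gamma^\omega$ with $\bar\Omega=B\circ g$ on $Y^{z'}_\gamma(\ell')$.

We now make $b$ copy $g$. For each $n$, the function $b\mapsto g(x(b))(n)$ has $\bfSig^0_\gamma$ fibres, so it equals $\nu\circ k_n$ with $k_n$ as in Lemma \ref{moves}(2). By Lemma \ref{fix} there is $b$ with $b_n=k_n(b)$ for all $n$. For this $b$, (\ref{intime}) gives
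$$\Omega(x(b))=B(\nu(b_0),\nu(b_1),\ldots)=B(g(x(b)))=\bar\Omega(x(b)),$$
a contradiction.
\qed

\section{Ranks and descriptions of levels}\label{main}

In this section we derive the main results from Propositions \ref{key} and \ref{nsd}.

\subsection{The ultrapower theorem}\label{ultsec}

\begin{Theorem}\label{ult}
Let $\Gamma$ be a level of positive rank which is closed under Borel preimages, and let $\alpha$ be a countable limit ordinal. Then $\|\alpha+\Gamma\|=j_\alpha(\|\Gamma\|)$. In particular, $\|\omega+\Gamma\|=j(\|\Gamma\|)$.
\end{Theorem}

{\em Proof.} We use induction on $\alpha$, for all $\Gamma$ simultaneously. The step for decomposable $\alpha$ follows from Lemma \ref{assoc} and Definition \ref{jalpha}. So we prove the theorem for $\lambda$, assuming it for all limit $\alpha<\lambda$. Put $\rho=\|\Gamma\|$, $\theta=\|\lambda+\Gamma\|$ and $i=i_\lambda$.

\smallskip
{\em Lower bound.} For $\eta=[f]<j(\rho)$, where $f:\omega_1\to\rho$, let
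$$\Gamma_\eta=\Lim_\lambda(\{\bfSig^{(3)}_{f(\gamma)}\}_\gamma).$$
This class depends only on $\eta$, and by Proposition \ref{nsd} it is a level of stable rank. If $\eta<\eta'$, then $\Gamma_\eta\cup\check\Gamma_\eta\subseteq\Gamma_{\eta'}$ by Lemma \ref{basic}(2). So the ranks $\|\Gamma_\eta\|$ are strictly increasing.

Next, $\Gamma_\eta\subseteq\lambda+\Gamma$. Indeed, let $\ell$ be a counter witnessing $A\in\Gamma_\eta$ and put $P=\{\ell=\lambda\}$. By Lemma \ref{basic}(4), both $A\cap P$ and $\bar A\cap P$ are in $\Ex_0(\rho)$. By Lemma \ref{zero}, either $A\cap P$ or the complement of $\bar A\cap P$ is in $\Gamma$, and both sets agree with $A$ on $P$. Since $j(\rho)$ is a limit ordinal, it follows that $\|\Gamma_\eta\|<\theta$.

For limit $\alpha<\lambda$ we have $\alpha+\Gamma_\eta=\Gamma_\eta$ and $\alpha+(\lambda+\Gamma)=\lambda+\Gamma$. By the induction hypothesis, $j_\alpha$ fixes $\theta$ and all $\|\Gamma_\eta\|$. So these ordinals are in the range of $i$, and therefore $\theta\geq i(j(\rho))$.

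\smallskip
{\em Upper bound.} By Lemma \ref{veblen} and (\ref{phi}), $j(\rho)$ is a value of $\varphi_{\omega_2}$ above $\omega_2$. In particular it is a fixed point of $\varphi_{\omega_1}$. For $\zeta\leq j(\rho)$ put
$$d(\zeta)=\sup_{\eta<\zeta}\,i(\varphi_{\omega_1}(\eta)).$$
The function $d$ is strictly increasing and continuous, and $d(j(\rho))\leq i(j(\rho))\leq\theta<\Theta$. Let $\kappa=\omega_2\cdot\omega_2$. We prove the following by induction on $\eta$.

\smallskip
{\em Claim. If $\zeta\leq j(\rho)$, $\cf\zeta>\omega_1$ and $\zeta=\kappa^\eta\cdot\mu$ for some $\mu$, then $d(\zeta)$ is $(\lambda,\eta)$-closed.}
\smallskip

By (\ref{phi}), $d(\zeta)$ is a limit of values of $\varphi_{\omega_1}$, and its cofinality exceeds $\omega_1$. By Lemma \ref{veblen}, it is stable and is a limit of stable ordinals. The Borel subsets of a coanalytic set have a cofinal subfamily indexed by $\omega_1$. Hence:
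\begin{quote}
$(*)$ a coanalytic set which is $d(\zeta)$-small for $A$ is $\sigma$-small for $A$ for all sufficiently large stable $\sigma<d(\zeta)$.
\end{quote}

Let $\eta=0$. By $(*)$ and Lemma \ref{zero}, $d(\zeta)$ is $0$-closed. If $\lambda=\omega$, Lemma \ref{least} finishes this case. Let $\lambda>\omega$, and let $\ell,E$ witness $A\in\Ex_\xi(d(\zeta))$ for some $\xi<\lambda$. Choose a limit $\alpha$ with $\xi<\alpha<\lambda$. By $0$-closedness, $A\cap E\in\bfSig_\sigma$ for some stable $\sigma<d(\zeta)$. The counter equal to $\alpha$ on $E$ and to $\ell$ elsewhere shows that $A\in\alpha+\bfSig_\sigma$. So $\|A\|\leq j_\alpha(\sigma)$ by the theorem for $\alpha$. Finally, $j_\alpha(\sigma)<d(\zeta)$ because $d(\zeta)$ is a limit of fixed points of $j_\alpha$.

The step for limit $\eta$ is immediate. For the step from $\eta$ to $\eta+1$, let $\zeta=\kappa^{\eta+1}\cdot\mu$. The ordinals $\zeta'=\kappa^\eta\cdot\omega_2\cdot(\mu'+1)$, $\mu'<\omega_2\cdot\mu$, are cofinal in $\zeta$ and have cofinality $\omega_2$. By induction, $d(\zeta)$ and all $d(\zeta')$ are $(\lambda,\eta)$-closed. Let $A\in\Lim_\lambda(\vL,d(\zeta))$, where $\vL$ has type $\eta$. By $(*)$, $A\in\Lim_\lambda(\vL,d(\zeta'))$ for some $\zeta'$. By Proposition \ref{key}, $\|A\|\leq d(\zeta')<d(\zeta)$. This proves the claim.

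\smallskip
We have $\cf j(\rho)>\omega_1$ and $\kappa^{j(\rho)}=j(\rho)$, so $d(j(\rho))$ is $(\lambda,j(\rho))$-closed. The constant sequence $\vL$ with value $\Gamma$ has type $j(\rho)$, and $\lambda+\Gamma\subseteq\Lim_\lambda(\vL)$. By Proposition \ref{key}, $\theta\leq d(j(\rho))\leq i(j(\rho))$.
\qed

\subsection{Ranks in the difference hierarchy}\label{diffsec}

\begin{Theorem}\label{ranks}
Let $\beta<\omega_1$ and $n<\omega$ be not both zero. Then
$$\|(\omega\cdot\beta+n)\text{-}\bfPi^1_1\|=\varphi_{u_{\beta+1}}(n).$$
In particular, $\|\omega\cdot\beta\text{-}\bfPi^1_1\|=u_{\beta+1}$ for $1\leq\beta<\omega_1$.
\end{Theorem}

{\em Proof.} The case $\beta=0$ is due to Wadge and Fournier \cite{wad,fo}; here is a short argument. The ranks of $\bfD_1,\bfD_2,\ldots$ are stable and strictly increasing, so $\|\bfD_n\|\geq\varphi_{\omega_1}(n)$ for $n\geq1$. If $A=\pty\ell\in\bfD_{n+1}$ then $\bar A\cap\{\ell>0\}\in\bfD_n$. By induction, $\{\ell>0\}$ is an exit set witnessing $A\in\Ex_0(\varphi_{\omega_1}(n+1))$. Lemma \ref{zero} gives the reverse inequality.

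Next we show that $\|\bfD_\lambda\|=i_\lambda(\omega_2)=j_\lambda(\omega_1)$. By the claim in the proof of Theorem \ref{ult}, applied with $\Gamma=\bfPi^1_1$, the ordinal $d(\omega_2)\leq i_\lambda(\omega_2)$ is $(\lambda,0)$-closed. The constant sequence $\vL$ with value $\{\emptyset\}$ has type $0$, and $\bfD_\lambda\subseteq\Lim_\lambda(\vL)$. So $\|\bfD_\lambda\|\leq i_\lambda(\omega_2)$ by Proposition \ref{key}.

For $\lambda=\omega$, the reverse inequality $\|\bfD_\omega\|\geq\omega_2$ is the lower bound in the Kechris--Martin theorem \cite[Theorem 1.2]{st}. Let $\lambda>\omega$. For limit $\alpha<\lambda$ we have $\alpha+\bfD_\lambda=\bfD_\lambda$, so by Theorem \ref{ult} $\|\bfD_\lambda\|=i_\lambda(\zeta)$ for some $\zeta$. This rank is stable and hence has uncountable cofinality. By Lemma \ref{indisc}(2), $\zeta\geq\omega_2$.

Now let $\alpha=\omega\cdot\beta=\lambda_1+\cdots+\lambda_m$ in Cantor normal form. Then $\bfD_\alpha$ is obtained from $\bfD_{\lambda_m}$ by prefixing $\lambda_{m-1},\ldots,\lambda_1$ in turn. By Theorem \ref{ult} and Lemma \ref{indisc}(1), $\|\bfD_\alpha\|=j_\alpha(\omega_1)=u_{\beta+1}=\varphi_{u_{\beta+1}}(0)$. For $n\geq1$, using (\ref{phi}),
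$$\|\bfD_{\alpha+n}\|=\|\alpha+\bfD_n\|=j_\alpha(\varphi_{\omega_1}(n))=\varphi_{u_{\beta+1}}(n).$$
\qed

\begin{Corollary}\label{alephs}
For $1\leq n<\omega$, the levels of rank $\aleph_{n+1}$ are $\omega\cdot n$-$\bfPi^1_1$ and its dual. Moreover,
$$\bigcup_{\alpha<\omega^2}\alpha\text{-}\bfPi^1_1=\bfI_{\aleph_\omega},\qquad\bigcup_{\alpha<\omega_1}\alpha\text{-}\bfPi^1_1=\bfI_{u_{\omega_1}}.$$
\end{Corollary}

Both sides of the formula in Theorem \ref{ranks} are computed correctly in $L(\mathbb{R})$. So the formula also holds in ZFC, provided that $L(\mathbb{R})$ satisfies AD.

\subsection{Constructing the levels from below}\label{descsec}

Here we show that a stable level is produced by the first of our operations under which the lower levels are not closed. Note that both classes in the next theorem are defined from sets of rank less than $\rho$ and coanalytic sets only.

\begin{Theorem}\label{descr}
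Let $\rho$ be a stable ordinal which is moved by some $j_\alpha$; this holds for every stable $\rho<u_{\omega_1}$. Then one of $\bfSig_\rho,\bfPi_\rho$ is equal either to $\Ex_0(\rho)$, or to $\Lim_\lambda(\vL,\rho)$ for some $\lambda$ and some sequence $\vL$ of levels of ranks less than $\rho$.
\end{Theorem}

{\em Proof.} If $\omega_1\leq\rho<u_{\omega_1}$, then $j_{\omega\cdot\beta}(\rho)\geq u_{\beta+1}>\rho$ for large countable $\beta$. This proves the remark in the statement.

By Wadge's lemma and Proposition \ref{known}(2), a pointclass contained in a level of rank $\rho$ but not in $\bfI_\rho$ equals that level. So, if $\rho$ is not $0$-closed, Lemma \ref{zero} gives the first alternative. Assume that $\rho$ is $0$-closed.

Suppose that $\rho$ is $\lambda$-closed for every $\lambda$. If $\vL$ has type less than $j(\rho)$, then $\Lim_\lambda(\vL,\rho)\subseteq\Ex_\lambda(\rho)\subseteq\bfI_\rho$ by Lemma \ref{basic}(4). So $\rho$ is $(\lambda,j(\rho))$-closed. By Proposition \ref{key} and Theorem \ref{ult}, $j_\lambda(\rho)=\|\lambda+\bfSig_\rho\|\leq\rho$. Then all $j_\alpha$ fix $\rho$, contrary to the hypothesis.

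By Lemma \ref{least}, there is therefore a $\lambda$ such that $\rho$ is $\alpha$-closed for all $\alpha<\lambda$ but is not $\lambda$-closed. Let $\ell,E$ witness $A\in\Ex_\lambda(\rho)$, where $A\notin\bfI_\rho$. The set $A\cap\{\ell=\lambda\}$ is in $\Ex_0(\rho)$, with exit set $E\cap\{\ell=\lambda\}$. Hence it is in $\bfSig_\sigma$ for some $\sigma<\rho$, and $A\in\Lim_\lambda(\vL,\rho)$ for the constant sequence $\vL$ with value $\bfSig_\sigma$.

Now take $\vL$ of least type $\eta$ such that $\Lim_\lambda(\vL,\rho)\not\subseteq\bfI_\rho$. Then $\eta\leq j(\sigma)$, so we may assume that $\|\Lambda_\gamma\|\leq\sigma$ for all $\gamma$. By minimality, $\rho$ is $(\lambda,\eta)$-closed. By Proposition \ref{key}, $\Lim_\lambda(\vL,\rho)$ is $\bfSig_\rho$ or $\bfPi_\rho$.
\qed

The main theorem of \cite{cmm} says that every level is obtained from levels closed under Borel preimages by iterating expansions and Louveau's separated differences. These operations only enlarge their arguments, so Theorem \ref{descr} and Corollary \ref{alephs} give the following.

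\begin{Corollary}\label{generate}
Every level contained in $\bigcup_{\alpha<\omega_1}\alpha$-$\bfPi^1_1$ is obtained from $\{\emptyset\}$ by transfinitely iterating duals, expansions, separated differences and the operations $\Ex_0$ and $\Lim_\lambda$, each applied to levels already constructed.
\end{Corollary}

\subsection{Quasi-Polish spaces}\label{qpol}

Let $X$ be a non-empty quasi-Polish space and let $\pi:\calN\to X$ be a total admissible representation \cite{br}. Following \cite{pe,sel}, put $\bfSig_\rho(X)=\{A\subseteq X\mid\pi^{-1}(A)\in\bfSig_\rho\}$, and similarly for $\bfPi_\rho(X)$. The class $\alpha$-$\bfPi^1_1(X)$ is defined from the coanalytic subsets of $X$ as in Definition \ref{counter}. The next corollary locates these classes in the Wadge hierarchy of $X$ and gives a theorem of Hausdorff--Kuratowski type for them.

\begin{Corollary}\label{quasi}
Let $0<\alpha=\omega\cdot\beta+n<\omega_1$ and $\rho=\varphi_{u_{\beta+1}}(n)$. Then $\alpha$-$\bfPi^1_1(X)$ is one of $\bfSig_\rho(X),\bfPi_\rho(X)$, and its intersection with its dual is $\bigcup_{\sigma<\rho}\bfSig_\sigma(X)$.
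\end{Corollary}

{\em Proof.} The space $X$ has a finer Polish topology with the same Borel sets \cite{br}. So there is a continuous bijection, with Borel inverse, from a closed subset of $\calN$ onto $X$. By admissibility it factors through $\pi$, hence $\pi$ has a Borel right inverse. Counters pull back along Borel maps. Therefore $A\in\alpha$-$\bfPi^1_1(X)$ iff $\pi^{-1}(A)\in\bfD_\alpha$. Now apply Theorem \ref{ranks} and Proposition \ref{known}(2).
\qed

\section{Future work}\label{con}

For $k$-partitions with $k\geq3$, the order of the degrees is no longer determined by ranks. It would be interesting to extend the iterated labeled trees of \cite{km,sel} to the range considered here. Our results suggest that this requires $\omega_1$-branching trees whose labels are taken from an ultrapower of the structure already built.

Theorem \ref{descr} gives no information about levels whose ranks are fixed by all $j_\alpha$. The first natural problem of this kind is to find the length of the Wadge hierarchy on the $\sigma$-algebra generated by the analytic sets, where the number of mind changes has no fixed countable bound.

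Finally, we expect an analogue of Theorem \ref{ult} for $\bfPi^1_{2m+1}$ and the $\omega$-club measure on $\boldsymbol{\delta}^1_{2m+1}$. It should place $\omega\cdot n$-$\bfPi^1_{2m+1}$ at the $n$-th cardinal after $\boldsymbol{\delta}^1_{2m+1}$. Our proof does not give this, since it depends on the stage topologies being Polish.

\end{document}
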